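\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\kk}{\boldsymbol{k}}

\begin{document}

\title{Orientation and Stability of Larkin-Ovchinnikov States of Polarized
Fermi Gases in Elongated Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Larkin-Ovchinnikov (LO) states with transversal nodal planes are known from
numerical studies of polarized Fermi gases in elongated traps. We derive their
orientation and threshold analytically, for large clouds at nonzero temperature
and any local density functional with a finite-momentum pairing instability.
Let $\mu\propto(N/\eta)^{1/3}$ be the chemical potential of $N$ atoms at aspect
ratio $\eta$, in units of the radial frequency. In a long trap, confinement
raises the threshold of a smooth superfluid core by an amount of order
$\mu^{1/3}$, that of a radial LO state by order one, and that of a transversal
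LO state by only $\mu^{-1/3}$. The first unstable mode is transversal for every
$\eta>1$, and in long traps this orientation persists for the global minimizer
of the nonlinear Landau functional. If the uniform gas narrowly misses an LO
phase, LO wings replace the smooth solution above an explicit critical aspect
ratio.
\end{abstract}

\maketitle

Pairing between two fermion species with unequal Fermi surfaces is a problem
common to superconductors, dense matter, and cold atoms~\cite{Rev}. One possible
outcome is a condensate of pairs with finite momentum, either a running
wave~\cite{FF} or the standing wave of Larkin and Ovchinnikov (LO)~\cite{LO}. In
a uniform gas the direction of this momentum is arbitrary. A trap has to select
the direction, and it also changes the balance between the LO state and a
superfluid with a smooth pairing potential.

Experiments at unitarity found a superfluid core that was deformed in a very
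long trap~\cite{Rice} and undeformed in shorter ones~\cite{MIT}. The large
deformation was later traced to a metastable state produced by
evaporation~\cite{Liao11}. Density profiles compatible with LO pairing have been
measured in one-dimensional tubes~\cite{Liao10}.

The asymmetric superfluid local density approximation (ASLDA) predicts an LO
phase of the uniform unitary gas, which appears to set in continuously from the
normal side~\cite{BF}. Using this functional and its symmetric version, Pei,
Dukelsky, and Nazarewicz~\cite{Pei} found families of LO solutions with
transversal nodes for $N\le2000$ and $\eta\le40$. These were excited states, and
their oscillations grew with $\eta$. The same alignment appeared in
Bogoliubov-de Gennes (BdG) calculations~\cite{Baks} and in dynamical mean-field
theory~\cite{Kim}, and it was adopted as an ansatz for a
waveguide~\cite{Dutta}.

On the analytic side, finite-momentum pairing has been studied in an isotropic
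planar trap~\cite{Samok}, and stripes in pattern-forming systems are known to
align with a parameter ramp~\cite{ramp}. The smooth core has been described by a
surface tension~\cite{DSM,HS,Baur}, which explains its capsule-like
shape~\cite{Natu}. We are not aware of a derivation of the orientation or
threshold of the LO state in an anisotropic trap, or of a criterion for
elongation to make it the equilibrium state.

In this work we address these questions in three steps. We first reduce the
ASLDA pairing instability to a one-body problem, and bound its spectrum and the
direction of its modes. We next bound the direction of the nonlinear minimizer.
Finally we compare the LO threshold with that of a smooth core. The first step
uses the semiclassical expansion, the second the Landau functional, and the
third the surface-tension functional. The inequalities are proved for these
reduced problems, without any ansatz for the shape of the solution.

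The ASLDA energy density is~\cite{BF}
\begin{equation}\label{EDF}
\mathcal E=\sum_\sigma\alpha_\sigma(x)\frac{\tau_\sigma}{2}
+\frac{(3\pi^2\rho)^{5/3}}{10\pi^2}\beta(x)+g_{\rm eff}|\kappa|^2 .
\end{equation}
Here $x=\rho_\downarrow/\rho_\uparrow$, $\tau_\sigma$ and $\kappa$ are the
kinetic and pairing densities, $\Delta=-g_{\rm eff}\kappa$, and $1/g_{\rm eff}$
is $\rho^{1/3}/\gamma$ plus the usual regulator. The forms of $\alpha_\sigma$
and $\beta$ will not matter, so the symmetric functional and BdG theory are
included. We set $\hbar=m=k_B=1$ and take
\[
V=\tfrac12\,(r^2+z^2/\eta^2),\qquad \eta\ge1 .
\]
The local chemical potentials are $\mu_{\uparrow,\downarrow}=\mu\pm h$ with
$\mu=\mu_0-V$. We consider large clouds at fixed polarization and fixed $T/h>0$.
All bulk energies then scale as $(N/\eta)^{1/3}$, and in estimates we write
$\mu$ for this large scale.

We first study the stability of the normal solution. At $\Delta=0$, gauge
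symmetry decouples pairing fluctuations from density fluctuations. In the
uniform gas the linearized gap equation is $\ell(\mu,p)\Delta_{\pp}=0$, where
\begin{equation}\label{ell}
\ell=-\frac{\rho^{1/3}}{\gamma}-\!\int\!\frac{d^3k}{(2\pi)^3}
\left[\frac{1-f_\uparrow-f_\downarrow}{\xi_\uparrow+\xi_\downarrow}
-\frac{2}{(\alpha_\uparrow+\alpha_\downarrow)k^2}\right].
\end{equation}
The self-consistent energies $\xi_\sigma$, measured from $\mu_\sigma$, and the
Fermi functions $f_\sigma$ are taken at $\pp/2\pm\kk$.

Our assumption on the uniform gas is that it has a nondegenerate finite-momentum
instability. That is, the normal phase depends smoothly on $\mu$, and $\ell>0$
for $\mu<\mu_T$. At $\mu=\mu_T$, $\ell$ vanishes only at $p=q>0$, with
$\partial_\mu\ell<0$ and $\partial_p^2\ell>0$. Near this point the zeros of
$\ell$ form a curve $\mu=E(p)$,
\begin{equation}\label{E}
E(p)=\mu_T+\frac{(p-q)^2}{2M}+\dots,\qquad
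M=-\frac{\partial_\mu\ell}{\partial_p^2\ell}.
\end{equation}
By scale invariance $q^2\propto\mu_T$ and $M$ is a pure number.

In the trap $\ell$ becomes an operator $\mathcal L$. At $T>0$ its kernel decays
on a length of order $\mu^{-1/2}$, while the cloud radius is of order
$\mu^{1/2}$. Its Wigner transform therefore has a gradient expansion in
$1/\mu$~\cite{semi}, with leading term $\ell(\mu_0-V,p)$. By isotropy the
first-order term is proportional to $\pp\cdot\nabla V$. It vanishes, because a
real symmetric kernel has a Wigner transform that is even in $\pp$.

Continue $E(p)$ to all $p$ so that it has no other minimum and grows as $p^2$.
For $\mu_0-\mu_T\ll\mu_T$, the functions $\ell$ and $E-\mu$ have the same simple
zeros. Hence $\ell=A^2(E-\mu)$ with $A$ smooth and positive. The first-order
Moyal terms cancel in a symmetric product, so that
\begin{equation}\label{factor}
\mathcal L=\hat A\,\bigl[E(\hat p)+V-\mu_0+O(1/\mu)\bigr]\,\hat A ,
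\end{equation}
with $\hat A$ invertible. Such a factor does not change the number of negative
eigenvalues, and near threshold it is constant to leading order.

The unstable modes are thus the levels below $\mu_0$ of a particle with
dispersion $E(p)$ in the \emph{bare} trap. Hartree potentials and effective
masses enter only through $E$. (For pairing at $q=0$ the analogous reduction is
well known~\cite{Baranov}.) Put $\delta=\mu_0-\mu_T$. Up to relative corrections
of order $(\delta/\mu)^{1/2}$, we need the levels below $\delta$ of
\begin{equation}\label{H}
H=F(\hat p)^2+V,\qquad F(p)=\frac{p^2-q^2}{q\sqrt{8M}} .
\end{equation}

Let $\lambda(y)$ be the lowest eigenvalue of the planar quartic oscillator
$-\nabla_\varrho^2+(\varrho^2-y)^2$, which also governs the planar trap of
Ref.~\cite{Samok}. Define
\begin{equation}\label{d0}
\Lambda=\min_y\lambda(y),\qquad \delta_0=(32Mq^2)^{-1/3}\propto\mu^{-1/3}.
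\end{equation}
Our first result is that $0<\Lambda<1.79$, that the lowest level $\epsilon_1$ of
$H$ obeys
\begin{equation}\label{two}
\Lambda\delta_0\le\epsilon_1\le\Lambda\delta_0
+\frac{1}{2\eta\sqrt M}+\frac{3}{32\eta^2q^2},
\end{equation}
and that, as an operator inequality,
\begin{equation}\label{op}
H\ \ge\ \frac{\sqrt{p_\perp^2+p_z^2/\eta^2}}{2q\sqrt M}-\frac52\,\delta_0 .
\end{equation}

To prove the lower bound in (\ref{two}), drop $z^2/2\eta^2$, so that $p_z$ is
conserved. In momentum space put
$\pp_\perp=(4Mq^2)^{1/6}\boldsymbol{\varrho}$. At each $p_z$ the operator is
then $\delta_0$ times the quartic oscillator. The function $\lambda$ is
continuous and positive and diverges as $y\to\pm\infty$, so its minimum is
attained and is positive.

Minimizing first over $y$ shows that $\Lambda$ is the minimum of
$\int|\nabla\varphi|^2+{\rm Var}(\varrho^2)$ over normalized $\varphi$. For
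$\varphi^2\propto e^{-\varrho^3}$ these two terms are
\[
I_1=\frac{9}{4\Gamma(2/3)},\qquad
I_2=\frac{1}{\Gamma(2/3)}-\frac{\Gamma(4/3)^2}{\Gamma(2/3)^2}.
\]
The best dilation gives $\Lambda\le3(I_1^2I_2/4)^{1/3}<1.79$.

For the upper bound in (\ref{two}), restrict $H$ to products of the optimal
$\varphi$ with an arbitrary function of $z$. The restriction is exactly
\begin{equation}\label{Hz}
\Lambda\delta_0+\frac{(p_z^2-q_1^2)^2}{8Mq^2}+\frac{z^2}{2\eta^2},
\end{equation}
where $q_1^2=q^2-\langle p_\perp^2\rangle_\varphi=q^2-O(q^{2/3})>0$. A Gaussian
centered at $p_z=q_1$ with variance $\sqrt M/2\eta$ gives the bound.

To prove (\ref{op}), let $\omega_j=(1,1,1/\eta)$ and choose $b>0$. Define
\[
Q^2=\sum_j\omega_j^2p_j^2,\quad s=\sqrt{Q^2+b^2},\quad e_j=\omega_jp_j/s .
\]
In momentum space $V=-\frac12\sum_j\omega_j^2\partial_j^2$. Expand
$\sum_j\|(\omega_j\partial_j/\sqrt2+e_jF)\psi\|^2\ge0$ and integrate by parts.
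This gives
\[
H\ge\frac{Q^2}{2sq\sqrt M}+\frac{Fd}{\sqrt2}+\frac{b^2}{s^2}F^2,
\qquad d=\sum_j\omega_j\partial_je_j .
\]
Since $0\le d\le3/s$, the last two terms add up to at least $-9/(8b^2)$. Also
$Q-Q^2/s=Qb^2/[s(s+Q)]\le b/2$. The total loss is at most
$b/(4q\sqrt M)+9/(8b^2)$. For $b^3=9q\sqrt M$ it equals
$\frac{27}{8}(32/81)^{1/3}\delta_0<\frac52\delta_0$, which proves (\ref{op}).

The orientation now follows. Let $\vartheta$ be the angle between the pair
momentum and the long axis. Concavity of the square root gives
$Q\ge p\,[1/\eta+(1-1/\eta)\sin^2\vartheta]$, where the bracket is at most one.
A state with $\langle H\rangle\le\delta$ has
$\langle|p-q|\rangle\le\sqrt{8M\delta}$. Therefore
\begin{equation}\label{angle}
\Bigl(1-\frac1\eta\Bigr)\langle\sin^2\vartheta\rangle
\le\sqrt M\,(2\delta+5\delta_0)-\frac1\eta+\frac{\sqrt{8M\delta}}{q}.
\end{equation}
At $\delta=\epsilon_1$ the right side is $O(\mu^{-1/3})$ by (\ref{two}). Thus
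\emph{for every fixed $\eta>1$, the first unstable mode of a large cloud
oscillates along the long axis.} The same two inequalities give
\begin{equation}\label{thr}
\epsilon_1=\frac{1}{2\eta\sqrt M}+O(\delta_0),\qquad
\lim_{\eta\to\infty}\epsilon_1=\Lambda\delta_0 .
\end{equation}

A mode that oscillates radially ($\vartheta=\pi/2$) needs
$\delta\ge1/(2\sqrt M)-O(\delta_0)$, however long the trap. The reason is that
confining a wave along its wave vector changes $|\pp|$ in first order, while
confining it sideways does so only in second order. At $\eta=\infty$ the real
threshold modes are $\tilde\varphi(r)\cos(q_1z+{\rm const})$, with
$\tilde\varphi$ the Fourier transform of $\varphi$. They vanish on equally
spaced transversal planes.

Equation (\ref{Hz}) also accounts for families of nearly degenerate solutions.
It is a double well in $p_z$, whose low levels are even-odd doublets close to
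$\Lambda\delta_0+(n+\frac12)/(\eta\sqrt M)$. By the min-max principle, at large
$\eta$ the number of unstable modes is at least
\begin{equation}\label{count}
2\eta\sqrt M\,(\delta-\Lambda\delta_0)\,[1+o(1)] .
\end{equation}
For $\delta\ll1$ all of them are transversal by (\ref{angle}). In a variational
problem, an isolated change in the number of unstable modes forces a
bifurcation~\cite{Kiel}. Applied to real $\Delta$, this shows that
self-consistent LO solutions branch off at each of these closely spaced
thresholds.

For $\delta\gg1$ every direction is linearly unstable, and the orientation
becomes a nonlinear question. Suppose that the uniform gas enters a
one-dimensional LO pattern continuously, as indicated for ASLDA in
Ref.~\cite{BF}. Write $\Delta\propto{\rm Re}\,\Psi$, with $\Psi$ locally a
single wave. This covers planar, tilted, curved, and concentric patterns.
Averaging over the fast phase gives the Landau functional (cf.~Ref.~\cite{Radz})
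\begin{equation}\label{G}
G[\Psi]=\int\Bigl(|F_a\Psi|^2-u|\Psi|^2+\frac g2|\Psi|^4\Bigr),
\end{equation}
where $g>0$ and
\[
u=\delta-V,\qquad F_a=\frac{\hat p^2-q^2+2au}{q\sqrt{8M}} .
\]
The number $a$, of either sign, describes the drift of the preferred wave number
with the local chemical potential.

Our second result concerns the global minimizers of $G$. Let $q$ be large,
$0<\delta\le q^2/(1+4|a|)$, and $\delta_*=\delta_0+1/\eta$. Then every nonzero
minimizer satisfies
\begin{equation}\label{tilt}
\frac{\langle|\pp_\perp|\rangle}{q}\lesssim
\delta_*\Bigl(1+\frac{\delta}{\delta_*}\Bigr)^{1/10}
+\frac{\sqrt{\delta\ln q}}{q}.
\end{equation}
Averages refer to $\Psi/\|\Psi\|$, and the constants implied by $\lesssim$
depend only on $M$ and $a$. In a long trap the right side is small throughout
the range $\delta\ll\mu/\ln\mu$, far beyond the linear threshold.

The proof starts with a commutator estimate. Since $G[\Psi]\le0$, we have
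$\langle F_a^2\rangle\le\delta$ and
$\langle r^2\rangle\le L^2\equiv2(\delta+\delta_0)$. Now take $b=L+1/L$,
$s=(p_\perp^2+b^2)^{1/2}$, and the anti-Hermitian operator
$Y=\nabla s\cdot\nabla+\frac12\nabla^2s$, with derivatives in $\pp_\perp$. The
only part of $q\sqrt{8M}F_a$ that fails to commute with $Y$ is
$p_\perp^2+a\nabla^2$. For normalized $\Psi$,
\begin{multline*}
q\sqrt{8M}\,\langle[Y,F_a]\rangle=2\langle p_\perp^2/s\rangle
-\frac a2\langle\nabla^4s\rangle\\
+2a\sum_{ij}\int\partial_i\Psi^*\,(\partial_i\partial_js)\,\partial_j\Psi .
\end{multline*}
The Hessian of $s$ has norm at most $1/b$, and $|\nabla^4s|\lesssim b^{-3}$. The
right side is therefore at least $2\langle|\pp_\perp|\rangle-O(b)$. On the other
hand, $|\langle[Y,F_a]\rangle|\le2\|Y\Psi\|\,\|F_a\Psi\|$ and
$\|Y\Psi\|\le L+1/b\le2L$. Using $1/(qL)\lesssim\delta_0$ we obtain
\begin{equation}\label{comm}
\langle|\pp_\perp|\rangle/q\lesssim
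L\,\langle F_a^2\rangle^{1/2}+\delta_0+\sqrt\delta/q .
\end{equation}
This proves (\ref{tilt}) for $\delta\le K\delta_*$, with any fixed $K$.

For $\delta>K\delta_*$ we need a better bound on $\langle F_a^2\rangle$. As for
a Bose condensate~\cite{DPS}, we compare with the Thomas-Fermi profile. With
$u_\pm=\max(\pm u,0)$, the excess energy $X=G+\int u_+^2/2g$ is a sum of
nonnegative terms,
\begin{equation}\label{X}
X=\int\Bigl[|F_a\Psi|^2+\frac g2\Bigl(|\Psi|^2-\frac{u_+}{g}\Bigr)^2
+u_-|\Psi|^2\Bigr].
\end{equation}
Let $\mathcal N=\int u_+/g$. The ellipsoid $u>0$ has volume
$5g\mathcal N/2\delta$.

As a trial state take $\Psi_0=fe^{i\theta}$ with
\[
f=\sqrt{t\delta/g}\;\chi\Bigl(\frac{u}{t\delta}\Bigr),\qquad
\theta=\int^zk(z')\,dz'+S(r),
\]
where $t=(\delta_*/\delta)^{3/5}$. The smooth function $\chi$ obeys
$\chi(v)^2\le\max(v,0)$, with equality for $v\ge1$. For $a\ge0$ choose
\[
k^2=q^2-2a\delta+az^2/\eta^2,\qquad S'=\sqrt a\,r .
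\]
The mismatch $J=|\nabla\theta|^2-q^2+2au$ then vanishes, and
$|\nabla^2\theta|\lesssim1$. For $a<0$ choose $k^2=q^2+az^2/\eta^2$ and
\[
S'=\sqrt{|a|(2\delta-r^2)}\;\min(1,r\sqrt\delta).
\]
Now $|J|\lesssim\delta$, and $J$ vanishes for $r>\delta^{-1/2}$. Moreover,
\[
|\nabla^2\theta|\lesssim1+\min(\delta,\sqrt\delta/r)+r/\sqrt{2\delta-r^2}.
\]
Because $f^2\le(2\delta-r^2)/2g$ on the ellipsoid, both choices give
$\int f^2[J^2+(\nabla^2\theta)^2]\lesssim\mathcal N\ln q$. They also give
$q/\sqrt2\le k\le q$ and $|S'|\lesssim\sqrt\delta$ there.

The gradient term is computed from
\[
q\sqrt{8M}\,e^{-i\theta}F_a\Psi_0
=Jf-\nabla^2f-2i\nabla\theta\cdot\nabla f-if\nabla^2\theta .
\]
With $v=u/\delta$, the derivatives of $f$ obey
\begin{gather*}
(\partial_rf)^2+\eta^2(\partial_zf)^2\lesssim\frac{1}{g(v+t)},\\
(\nabla^2f)^2\lesssim\frac{1}{g\delta(v+t)^3}.
\end{gather*}
The second term of (\ref{X}) is confined to the layer $0<v<t$, and the third
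vanishes. Integration over $0<v<1$ yields
\begin{align}
\frac{X[\Psi_0]}{\mathcal N}&\lesssim\delta t^3+\frac{1}{(q\delta t)^2}
+\frac{\ln(e/t)}{\eta^2\delta}+\frac{\ln q}{q^2}\nonumber\\
&\lesssim\delta\Bigl(\frac{\delta_*}{\delta}\Bigr)^{9/5}+\frac{\ln q}{q^2},
\label{Xb}
\end{align}
where we used $q^{-2}\lesssim\delta_0^3$.

A minimizer has $X\le X[\Psi_0]$. By (\ref{X}) and the Cauchy-Schwarz
inequality, the integral of $|\Psi|^2$ over the ellipsoid differs from
$\mathcal N$ by at most $(5\mathcal NX/\delta)^{1/2}$. For large $K$ and $q$
this is less than $\mathcal N/2$. Hence
$\langle F_a^2\rangle\le2X/\mathcal N$, and inserting (\ref{Xb}) into
(\ref{comm}) proves (\ref{tilt}). The proof applies per unit length to a uniform
tube, with $1/\eta=0$, and so describes each coreless slice of a very long trap.
It used only $G[\Psi]\le\min(0,G[\Psi_0])$, so it also holds if the minimization
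is restricted to single-wave patterns.

We turn to the competition with the smooth superfluid. Let the uniform
superfluid and normal phases have equal pressure at $\mu=\mu_c$, with a density
jump $\rho_{SN}>0$ and an interface tension $\sigma_s>0$. In the surface-tension
description~\cite{DSM,HS,Baur,Natu}, a core occupying a region $\mathcal D$ has
the grand potential
\begin{equation}\label{Om}
\Omega[\mathcal D]=\sigma_s|\partial\mathcal D|
-\rho_{SN}\int_{\mathcal D}(\mu_0-\mu_c-V).
\end{equation}
The pressure difference has been linearized, since the interface stays where
$|\mu-\mu_c|\ll\mu_c$. The Laplace condition for the shape of the core was
studied in Ref.~\cite{Natu}. Here we need a global bound that fixes where the
core ends.

Let the cross section of $\mathcal D$ at $z$ have area $\pi r(z)^2$, and put
$\nu(z)=\mu_0-\mu_c-z^2/2\eta^2$. The surface area is at least the integral of
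the perimeters of the cross sections. At given area, a centered disk minimizes
both the perimeter and the potential energy. For every $\mathcal D$ and $\eta$
it follows that $\Omega\ge\int e(r(z),\nu(z))\,dz$, where
\begin{align}
e&=2\pi\sigma_sr-\pi\rho_{SN}\bigl(\nu r^2-\tfrac14r^4\bigr)\nonumber\\
&=\pi\rho_{SN}\bigl[\tfrac14r(r-r_*)^2(r+2r_*)+(\nu_*-\nu)r^2\bigr]\label{e}
\end{align}
and
\begin{equation}\label{nu}
r_*=\Bigl(\frac{4\sigma_s}{\rho_{SN}}\Bigr)^{1/3},\qquad
\nu_*=\frac34\,r_*^2 .
\end{equation}
The minimum of $e$ is at $r=0$ if $\nu<\nu_*$. If $\nu>\nu_*$ it is at the root
$r>r_*$ of $\nu=r^2/2+r_*^3/4r$.

This bound is sharp for $\eta\to\infty$. Take the solid of revolution with the
minimizing radius at each $z$, and let $R$ be its central radius. Since
$\sqrt{1+r'^2}\le1+|r'|$, its energy, end disks included, exceeds the bound by
at most $2\pi\sigma_sR^2$. For the true minimizer, the integral of $e-\min_re$
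over $z/\eta$ is therefore $O(1/\eta)$. Its profile converges in measure to the
one above. The core ends abruptly, with radius $r_*$, at the point $z=Z$ where
$\nu=\nu_*$, and
\begin{equation}\label{def}
\Bigl(\frac{Z}{\eta R}\Bigr)^2=1-\frac32\frac{r_*^2}{R^2}
+\frac12\frac{r_*^3}{R^3}.
\end{equation}

Scale invariance gives $\sigma_s/\rho_{SN}=\zeta\sqrt{\mu_c}$ with a pure number
$\zeta$, so $\nu_*\propto\mu^{1/3}$. The radius $r_*$ exceeds the interface
width by a factor of order $\mu^{2/3}$, consistent with the use of (\ref{Om}).
At fixed polarization $R^2\propto\mu$, and the deformation in (\ref{def}) scales
as $(\eta/N)^{2/9}$. In very long traps it thus decays more slowly than the
$N^{-1/3}$ found at fixed $\eta$ in Ref.~\cite{HS}.

We can now compare the three kinds of pairing in a slice of a long trap. The
chemical potential on the axis must exceed, to leading order in each shift,
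\begin{equation}\label{three}
\begin{array}{ll}
\mu_c+\frac34(4\zeta)^{2/3}\mu_c^{1/3}&\text{(smooth core)},\\[4pt]
\mu_T+1/(2\sqrt M)&\text{(radial LO)},\\[4pt]
\mu_T+\Lambda(32Mq^2)^{-1/3}&\text{(transversal LO)}.
\end{array}
\end{equation}
The interval between the last threshold and the first has width
\begin{equation}\label{W}
W=\mu_c-\mu_T+\tfrac34(4\zeta)^{2/3}\mu_c^{1/3}\,[1+o(1)] .
\end{equation}
In slices within this interval a smooth core costs energy, by (\ref{e}), while
the normal gas is unstable, by (\ref{thr}). If $W>0$, these slices form two
wings beyond the ends of the core, of length proportional to $\eta$. The
solution with a smooth core and normal wings is then unstable, and the
equilibrium state has LO wings. For a continuous onset the LO condensation
energy density is of second order in $\delta$, so for $W\ll\mu$ it does not move
the end of the core at leading order.

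Write $\mu_T=(1+w)\mu_c$. The ASLDA results of Ref.~\cite{BF} correspond to
$w<0$. Wings are then expected from the bulk phase diagram, and
Eqs.~(\ref{thr}) and (\ref{tilt}) determine their outer edge and the orientation
near it. For $w>0$ the bulk LO instability is preempted by the first-order
transition, but elongation can restore it. At fixed $N$, polarization, and
entropy, scale invariance keeps $w$ and $\zeta$ constant to leading order, and
$\mu_c=B(N/\eta)^{1/3}$ with a constant $B$. The condition $W>0$ becomes
\begin{equation}\label{etac}
\eta>\eta_c\simeq N\Bigl(\frac{B}{4\zeta}\Bigr)^3
\Bigl(\frac{4w}{3}\Bigr)^{9/2}.
\end{equation}
This formula is controlled when $w\ll1$ at finite $\zeta$, and $N$ is so large
that the long-trap limit holds at $\eta_c$.

The wings extend from $Z$ to $(Z^2+2\eta^2W)^{1/2}$. For $W,r_*^2\ll R^2$ each
of them holds about $q\eta W/\pi R$ nodal planes. At $w=0$ this number grows as
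$\eta^{8/9}N^{1/9}$. This gives a quantitative equilibrium basis for the
adiabatic elongation proposed in Ref.~\cite{Pei}.

The results have definite limits. They require $\mu\gg1$ and a temperature high
enough to remove radial shell structure, so they apply only qualitatively to the
clouds of Ref.~\cite{Pei}, whose Fermi energy is about five radial quanta. The
bulk constants $q^2/\mu_T$, $M$, $w$, and $\zeta$ are inputs, and we have not
evaluated them for the fitted functionals. In particular, we do not claim that
$w$ is small in the real unitary gas. Fluctuations beyond the density
functional, crystals with several wave vectors, and equilibration times are not
treated.

In summary, the pairing instability of a large trapped polarized gas is governed
by a one-body Hamiltonian whose dispersion is the instability curve of the
uniform gas. It selects transversal nodal planes in every prolate trap and
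produces a number of nearly degenerate LO modes that grows linearly with $\eta$.
In long traps the orientation survives in the nonlinear Landau theory.
Confinement penalizes a smooth core more than the transversal LO state by a
factor of order $\mu^{2/3}$. Elongation therefore widens the LO window by a
fraction of the chemical potential proportional to $(\eta/N)^{2/9}$, and can
turn LO solutions from excited states into the equilibrium state.

\end{document}
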